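\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\title[Sharp bottlenecks for kinetically constrained models]{Sharp combinatorial bottlenecks for general kinetically constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\small
\textbf{Abstract.}
We study the distance from the boundary at which a kinetically constrained model can place a zero when at most $n$ zeroes are allowed at a time. Marêché proved that this distance is $O(n2^n)$ for every model that is not supercritical unrooted. For supercritical rooted models in any dimension, we replace this bound by $O(2^{n/\gamma})$, where $\gamma\geq1$ is an integer defined through bootstrap percolation. In dimension 1 this gives the exact order for every such model: it is $2^{n/\alpha}$, where $\alpha$ is the size of the smallest set that infects a translate of itself. In each dimension $d\geq2$ we give a criterion for the same law to hold, and we construct a model whose order is not $2^{n/k}$ for any integer $k$. For models that are not supercritical, we prove that the distance is either of order $n$ or bounded.

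\medskip

\textbf{2020 Mathematics subject classification}: Primary 60K35, Secondary 05C57.

\textbf{Key words.} Kinetically constrained models, bootstrap percolation, energy barriers, reversible pebbling.
\end{minipage}
\end{center}

\section{Introduction}

This article is about the following one-player game. Each site of the box $\{-N,\dots,N\}^d$ initially carries a 1, and the sites outside the box carry a 0 forever. We are given an \emph{update family} $\U$, that is, a finite nonempty collection of finite nonempty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. The player flips one site at a time, and may flip $s$ when $s+X$ carries only zeroes for some $X\in\U$. The goal is to obtain a zero at the origin without ever having more than $n$ zeroes in the box. We call \emph{reach} the smallest $N$ for which this cannot be done, and denote it by $R(n)$. For the East model, where $d=1$ and $\U=\{\{-1\}\}$, Chung, Diaconis and Graham \cite{CDG} proved $R(n)=2^n-1$, following an argument of Sollich and Evans \cite{SE}. In that case the game is also Bennett's reversible pebble game on a line \cite{Bennett,LTV}.

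The moves of the game are the transitions of the kinetically constrained model (KCM) with update family $\U$, a Markov process used to model glassy dynamics; see the monograph \cite{HT}. At low temperature zeroes are rare, and the number of zeroes needed to cover a given distance acts as an energy barrier. For the East model, this barrier is responsible for the very fast divergence of the relaxation time \cite{AD,CMRT}.

General update families are classified by their stable directions. This classification comes from bootstrap percolation \cite{BSU,BBMSuniv}, and for KCM its supercritical class is split into \emph{rooted} and \emph{unrooted} families \cite{MMT}. Marêché \cite[theorem 4]{Mareche} proved that
\[
R(n)=O(n2^n)
\]
for every family that is not supercritical unrooted, in any dimension. This bound is the combinatorial input for the lower bound on the time scales of supercritical rooted KCM in \cite{MaMaT}. Related bottlenecks, with large droplets in place of single zeroes, were later established for critical KCM \cite{HMT,HM}. Logarithmic barriers are also known for some quantum codes \cite{BH} and for the triangular plaquette model \cite{BHM}. To our knowledge, Marêché's bound is the best published one for general update families. It leaves open whether the factor $n$ is needed, and, more importantly, how the exponential rate depends on the family.

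There is a natural guess for the rate. Suppose that a set of $\alpha$ sites infects a translate of itself in bootstrap percolation. Its translates can then imitate the zeroes of the East model, which gives a reach of order at least $2^{n/\alpha}$. One would like to know whether this strategy, with $\alpha$ as small as possible, is always optimal up to a constant factor. We prove that it is for all supercritical rooted families in dimension 1, and that this statement is false in every higher dimension.

Our main result (theorem \ref{thm_general}) is the bound $R(n)=O(2^{n/\gamma})$, valid for supercritical rooted families in any dimension. Here $\gamma$ is the smallest integer such that infection can be relayed arbitrarily many times by well separated sets of at most $\gamma$ sites. We show that $\gamma=\alpha$ in dimension 1, and in any dimension under a simple criterion (theorem \ref{thm_sharp}). For the remaining families covered by \cite{Mareche}, those that are not supercritical, we find the exact order of $R(n)$, which is linear or constant (theorem \ref{thm_linear}). In particular the factor $n$ is never needed, and the order $2^n$ occurs only when some rule is a singleton. Finally, we construct supercritical rooted families in dimension $d\geq 2$ whose reach grows exponentially faster than $2^{n/22}$ and exponentially slower than $2^{n/21}$ (theorem \ref{thm_example}).

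From \cite{CDG,Mareche} we take two ideas: paths can be reversed, and a zero trapped in one region lowers the number of zeroes available elsewhere. The proof in \cite{Mareche} separates regions by a buffer zone fixed in advance. We instead let the path choose the regions, by stopping it when the set of sites it has visited first becomes connected. This is in the spirit of the merging argument of Aizenman and Lebowitz \cite{AL}. The size of a region can double at such a merging only if two of the pieces each keep at least $\gamma$ zeroes at all times. The other pieces may also be exponentially large, and we control them by an induction on the length of the relays they contain.

Section \ref{sec_results} contains the notations and the statements. Section \ref{sec_dim1} deduces the one-dimensional result from the general bounds, which are proved in section \ref{sec_general}. Section \ref{sec_finite} treats the criterion and the families that are not supercritical, and section \ref{sec_example} contains the counterexample.

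\section{Notations and results}\label{sec_results}

We fix $d\geq1$ and an update family $\U$, and we identify a configuration with its set of zeroes.

\begin{definition}
Let $\Lambda\subset\Z^d$. A \emph{legal path in $\Lambda$} is a sequence $(A_j)_{0\leq j\leq m}$ of finite subsets of $\Lambda$, called its \emph{steps}, with the following property. For each $j<m$, either $A_{j+1}=A_j$, or these two sets differ at a single site $s$ and $s+X\subset A_j\cup\Lambda^c$ for some $X\in\U$. The path is \emph{$n$-legal} if all its steps have at most $n$ sites. Its \emph{trace} is $A_0\cup\dots\cup A_m$.
\end{definition}

We write $\Lambda_N=\{-N,\dots,N\}^d$. Thus $R(n)$ is the smallest $N\geq0$ such that no $n$-legal path in $\Lambda_N$ starting from $\emptyset$ has the origin in its trace. It is nondecreasing in $n$.

The bootstrap percolation \emph{closure} $[A]$ of $A\subset\Z^d$ is the set obtained from $A$ by repeatedly adding the sites $s$ for which some $s+X$, $X\in\U$, is already present. The following facts are immediate from the definitions.
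\begin{itemize}
\item[(F1)] The reverse of a legal path is legal. By going from $A_i$ back to $A_0$ and then on to $A_m$, we can therefore make a path start at any of its steps without changing its set of steps.
\item[(F2)] If $(A_j)$ is legal in $\Lambda$, then $(A_j\cap\Lambda')$ is legal in $\Lambda'$ for any $\Lambda'\subset\Lambda$, and $(A_j\cup S)$ is legal in $\Lambda$ for any finite $S\subset\Lambda$.
\item[(F3)] All the steps of a legal path in $\Z^d$ have the same closure. In particular, if one is nonempty, all are.
\end{itemize}
By (F2), the origin is out of reach in $\Lambda_N$ for every $N\geq R(n)$.

A unit vector $u\in\R^d$ is a \emph{stable direction} if every rule contains a site $x$ with $\langle x,u\rangle\geq0$. In that case, for any finite nonempty $A$,
\begin{equation}\label{eq_stable}
\max_{s\in[A]}\langle s,u\rangle=\max_{s\in A}\langle s,u\rangle .
\end{equation}

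\begin{definition}[\cite{BSU,BBMSuniv,Mareche}]
The family $\U$ is \emph{supercritical} if there is $v\in\R^d\setminus\{0\}$ such that $\langle u,v\rangle\leq0$ for all stable directions $u$. A supercritical family is \emph{rooted} if its stable directions span $\R^d$, and \emph{unrooted} otherwise.
\end{definition}

Our bounds involve three parameters, all defined in terms of closures. We write $\dist_\infty$ and $\diam_\infty$ for distances and diameters in the supremum norm.

\begin{definition}\label{def_param}
A \emph{seed} is a finite nonempty set $A\subset\Z^d$ such that $A+v\subset[A]$ for some $v\in\Z^d\setminus\{0\}$. A \emph{$k$-relay} of length $h$ is a sequence $B_1,\dots,B_h$ of nonempty sets of at most $k$ sites such that
\[
B_j\subset[B_i]\quad\text{and}\quad\dist_\infty(B_i,B_j)>\diam_\infty B_i\qquad\text{for all }i<j.
\]
We denote by $\alpha$ the smallest size of a seed, by $\beta$ the smallest size of a set with infinite closure, and by $\gamma$ the smallest $k\geq 1$ for which there are arbitrarily long $k$-relays.
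\end{definition}

If $A+v\subset[A]$, then $A+jv\subset[A+iv]$ whenever $i\leq j$. Replacing $v$ by a large multiple, we see that translates of a seed form arbitrarily long relays. Hence $\beta\leq\alpha$ and $\gamma\leq\alpha$. We can now state the main result. Throughout, constants may depend on $\U$ but not on $n$.

\begin{theorem}\label{thm_general}
Let $\U$ be a supercritical rooted update family, in any dimension. Then $1\leq\gamma\leq\alpha<\infty$, and there is $\kappa>0$ such that for all large $n$,
\[
\kappa^{-1}\,2^{n/\alpha}\leq R(n)\leq\kappa\,2^{n/\gamma}.
\]
\end{theorem}

\begin{theorem}\label{thm_sharp}
Let $\U$ be a supercritical rooted update family.
\begin{itemize}
\item[(i)] If $d=1$, then $\gamma=\alpha$.
\item[(ii)] In any dimension, $\gamma\geq\min(\alpha,\beta+1)$.
\end{itemize}
Consequently, $R(n)=\Theta(2^{n/\alpha})$ whenever $d=1$ or $\alpha\leq\beta+1$.
\end{theorem}

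\begin{theorem}\label{thm_linear}
Let $\U$ be an update family that is not supercritical, in any dimension. If some direction is not stable, then $R(n)=\Theta(n)$. Otherwise $R(n)$ is bounded.
\end{theorem}

If some rule is a singleton, then $\U$ is supercritical and $\alpha=1$. Otherwise $\beta\geq2$. Thus the criterion $\alpha\leq\beta+1$ always holds when $\alpha\leq3$, and we obtain the optimal form of Marêché's theorem.

\begin{corollary}
Let $\U$ be an update family that is not supercritical unrooted. If some rule is a singleton, then $R(n)=\Theta(2^n)$. Otherwise $R(n)=O(2^{n/2})$.
\end{corollary}

The one-dimensional law cannot be extended to all families in higher dimension, even with another integer in place of $\alpha$.

\begin{theorem}\label{thm_example}
For any $d\geq2$ and $\varepsilon>0$, there is a supercritical rooted update family on $\Z^d$ such that
\[
\frac1{22}<\liminf_{n\to\infty}\frac{\log_2R(n)}{n}\leq\limsup_{n\to\infty}\frac{\log_2R(n)}{n}\leq\frac1{22}+\varepsilon .
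\]
\end{theorem}

For small $\varepsilon$, both limits lie strictly between $1/22$ and $1/21$, so neither bound of theorem \ref{thm_general} is attained. We do not determine the exact order of $R(n)$ when $\gamma<\alpha$, and we do not know whether $\frac1n\log_2R(n)$ always converges.

\section{The one-dimensional case}\label{sec_dim1}

We prove theorem \ref{thm_sharp}(i). Together with theorem \ref{thm_general}, it gives the order of $R(n)$ in dimension 1.

Let $\U$ be one-dimensional and supercritical rooted. By symmetry we may assume that $-1$ is stable, so that $\min[A]=\min A$ for finite nonempty $A$, by \eqref{eq_stable}. Let $r$ be an integer such that all the rules lie in $[-r,r]$. We take a $\gamma$-relay $B_1,\dots,B_h$ with $h>2^r$ and show that one of its sets is a seed. We set
\[
x_i=\max B_i,\qquad W_i=[B_i]\cap(x_i-r,x_i].
\]
A site $s>x_i$ of $[B_i]$ is not in $B_i$, so it is added to the closure using earlier sites, all larger than $x_i-r$. By induction on the order of addition, $[B_i]\cap(x_i,\infty)\subset[W_i]$.

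Let $i<j$. The set $B_j\subset[B_i]$ has no site smaller than $\min B_i$. It has no site in $[\min B_i,x_i]$ either, since $\dist_\infty(B_i,B_j)>\diam_\infty B_i$. Therefore $x_j>x_i$ and $B_j\subset[W_i]$.

The set $W_i-x_i$ takes at most $2^r$ values. We can thus choose $i<j$ with $W_j=W_i+v$, where $v=x_j-x_i>0$. Then
\[
B_j+v\subset[W_i+v]=[W_j]\subset[B_j].
\]
Hence $B_j$ is a seed and $\alpha\leq\gamma$. \qed

\section{The general case}\label{sec_general}

In this section we prove theorem \ref{thm_general}. Given a norm on $\R^d$, we call $r=\max_{X\in\U}\diam(X\cup\{0\})$ the range of $\U$. Two sites, or two sets, are \emph{adjacent} if they are at distance at most $r$. The words \emph{connected} and \emph{component} always refer to this adjacency. Since a move only involves sites adjacent to the flipped one, we have a fourth fact.
\begin{itemize}
\item[(F4)] Let $(A_j)$ be legal in $\Lambda$ and let $T'$ be a union of components of its trace. Then $(A_j\cap T')$ is legal in $\Lambda$. If $T'$ is not adjacent to $\Lambda^c$, it is also legal in $\Z^d$.
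\end{itemize}

\subsection{The upper bound}\label{sec_upper}

Let $\U$ be supercritical rooted. As in \cite{Mareche}, we choose linearly independent stable directions $u_1,\dots,u_d$. We measure distances with the norm $\|x\|=\max_i|\langle x,u_i\rangle|$.

\begin{definition}
An \emph{$n$-cluster} is an $n$-legal path in $\Z^d$ whose trace is nonempty and connected. Its \emph{diameter} is that of its trace, and its \emph{mass} is the smallest size of one of its steps. It lies \emph{in} a set $G$ if its trace is contained in $G$.
\end{definition}

By (F3), the mass is at least 1. We fix an integer $k\geq0$ and a real number $\lambda\geq2^{1/(k+1)}$. A cluster is \emph{light} if its mass is at most $k$. A set $G\subset\Z^d$ is \emph{$K$-good} if, for all $n\geq1$, every $n$-cluster in $G$ has diameter at most $K\lambda^n$. Subsets of a $K$-good set are $K$-good.

We need three lemmas. The first bounds a step of a cluster in terms of two clusters with fewer zeroes.

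\begin{lemma}\label{lem_split}
Let $A$ be a step of an $n$-cluster with trace $T$. Then either $\diam A\leq rn$, or there are integers $m_1,m_2\geq1$ with $m_1+m_2\leq|A|$, an $(n-m_2)$-cluster $\Gamma_1$ in $T$ of mass $m_1$, and an $(n-m_1)$-cluster $\Gamma_2$ in $T$ of mass $m_2$, such that
\[
\diam A\leq\diam\Gamma_1+\diam\Gamma_2+2r .
\]
\end{lemma}

The second shows that it is enough to control light clusters.

\begin{lemma}\label{lem_light}
For any $K\geq0$ there is $K'$ with the following property. If $G\subset\Z^d$ is such that, for all $n$, every light $n$-cluster in $G$ has diameter at most $K\lambda^n$, then $G$ is $K'$-good.
\end{lemma}

The third deals with the boundary. We say that a subset of $\Lambda$ is \emph{attached} if each of its components is adjacent to $\Lambda^c$.

\begin{lemma}\label{lem_boundary}
For any $K\geq0$ there is $K''$ with the following property. If the trace $T$ of an $n$-legal path in a set $\Lambda\neq\Z^d$ is attached and $K$-good, then every site of $T$ is within distance $K''\lambda^n$ of $\Lambda^c$.
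\end{lemma}

We will use lemma \ref{lem_boundary} in two ways.
\begin{itemize}
\item[(B1)] \emph{If $\Z^d$ is $K$-good, then $R(n)=O(\lambda^n)$.} Indeed, in a legal path in $\Lambda_N$ starting from $\emptyset$, each new zero is adjacent to an earlier one or to $\Lambda_N^c$, so the trace is attached.
\item[(B2)] \emph{If the trace $T$ of an $n$-cluster meets a set $F$ and $T\setminus F$ is $K$-good, then every site of $T$ is within distance $K''\lambda^n$ of $F$.} Indeed, by (F2) we can restrict the cluster to $\Lambda=F^c$, and $T\setminus F$ is attached because $T$ is connected.
\end{itemize}

We postpone the proofs of the lemmas and derive the upper bound from them.

\begin{proof}[Proof of the upper bound in theorem \ref{thm_general}]
We will see in section \ref{sec_lower} that $\alpha$, hence $\gamma$, is finite. We take $k=\gamma-1$ and $\lambda=2^{1/\gamma}$. By (B1), it suffices to show that $\Z^d$ is $K$-good for some $K$. If $k=0$, there are no light clusters and this follows from lemma \ref{lem_light}. We assume $k\geq1$ and prove, by induction on $h\geq1$, the statement
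\[
\mathcal H_h:\quad\text{there is $K_h$ such that every set containing no $k$-relay of length $h$ is $K_h$-good.}
\]
Since $k<\gamma$, the set $\Z^d$ contains no $k$-relay of length $h$ when $h$ is large, so this will conclude the proof.

\emph{Case $h=1$.} A single site is a $k$-relay of length 1, so only the empty set is concerned.

\emph{Induction.} We assume $\mathcal H_h$ and let $G$ contain no $k$-relay of length $h+1$. We show, by a second induction on $i\in\{0,\dots,k\}$, that there is $C_i$, independent of $G$ and $n$, such that every $n$-cluster in $G$ of mass at most $i$ has diameter at most $C_i\lambda^n$. The case $i=k$ and lemma \ref{lem_light} then give $\mathcal H_{h+1}$.

For $i=0$ there is nothing to prove. Let $i\geq1$, and consider an $n$-cluster with trace $T\subset G$ and with a step $B$ of at most $i$ sites. If lemma \ref{lem_split} applied to $B$ gives two clusters, they have mass at most $i-1$. Therefore
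\[
\diam B\leq\max(rn,\,2C_{i-1}\lambda^n+2r).
\]
By the equivalence of norms, the set
\[
F=\{s\in\Z^d:\dist_\infty(s,B)\leq\diam_\infty B\}
\]
has diameter $O(\lambda^n)$. Moreover $T\subset[B]$ by (F3). If $T\setminus F$ contained a $k$-relay of length $h$, then putting $B$ in front of it would give a $k$-relay of length $h+1$ in $G$. Hence $T\setminus F$ is $K_h$-good. By (B2), every site of $T$ is within distance $O(\lambda^n)$ of $F$, so $\diam T=O(\lambda^n)$. The implicit constants depend only on $\U$, $K_h$ and $C_{i-1}$, which completes both inductions.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_split}]
By (F1) we may assume that the cluster $(A_j)$ starts at $A$. Let $T_j=A_0\cup\dots\cup A_j$, and let $j$ be the first index for which $T_j$ is connected. If $j=0$, then $A$ is connected and $\diam A\leq rn$.

Otherwise $T_j=T_{j-1}\cup\{z\}$ for some site $z$, the set $T_{j-1}$ has at least two components, and each of them is adjacent to $z$. Let $T'$ and $T''$ be two components with the largest diameters. Since $A\subset T_{j-1}$, we have $\diam A\leq\diam T'+\diam T''+2r$.

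By (F4), the restrictions of $A_0,\dots,A_{j-1}$ to $T'$ and $T''$ are clusters $\Gamma_1$ and $\Gamma_2$. Their masses satisfy $m_1+m_2\leq|A\cap T'|+|A\cap T''|\leq|A|$. Each of $A_0,\dots,A_{j-1}$ has at least $m_2$ sites in $T''$, so $\Gamma_1$ is $(n-m_2)$-legal. In the same way, $\Gamma_2$ is $(n-m_1)$-legal.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_light}]
We first show that the diameter of a cluster is the diameter of one of its steps. This is where the stable directions are used. Let $s,s'$ be in the trace, and let $A$ be a step containing $s'$. Then $s\in[A]$ by (F3), so \eqref{eq_stable} gives, for every $i$,
\[
\langle s-s',u_i\rangle\leq\max_{a\in A}\langle a-s',u_i\rangle\leq\diam A .
\]
Exchanging $s$ and $s'$, we see that $\|s-s'\|$ is at most the largest diameter of a step.

We now choose $K'$ such that $K'(\lambda-1)\geq K+2r$ and $K'\lambda^n\geq r(n+2)$ for all $n\geq1$. We prove by strong induction on $n$ that every $n$-cluster $\Gamma$ in $G$ satisfies
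\[
\diam\Gamma+2r\leq K'\lambda^n .
\]
We apply lemma \ref{lem_split} to a step $A$ with $\diam A=\diam\Gamma$. If $\diam A\leq rn$, which is always the case when $n=1$, we are done. Otherwise
\[
\diam\Gamma+2r\leq(\diam\Gamma_1+2r)+(\diam\Gamma_2+2r).
\]

\emph{Case $m_1,m_2\geq k+1$.} Both $\Gamma_1$ and $\Gamma_2$ are $(n-k-1)$-clusters, so the right-hand side is at most $2K'\lambda^{n-k-1}\leq K'\lambda^n$.

\emph{Case $\min(m_1,m_2)\leq k$.} Both are $(n-1)$-clusters and one of them is light, so the right-hand side is at most $(K+2r)\lambda^{n-1}+K'\lambda^{n-1}\leq K'\lambda^n$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_boundary}]
We set $\rho_n=\sum_{i=1}^n(K\lambda^i+2r)$, which is $O(\lambda^n)$ since $\lambda>1$. We prove by induction on $n$ that $\dist(s,\Lambda^c)\leq\rho_n$ for all $s\in T$. For $n=0$ the trace is empty.

Let $n\geq1$ and $s\in T$. By (F1) we may assume $s\in A_0$. Let $j$ be the first index for which $T_j=A_0\cup\dots\cup A_j$ is attached. If $j=0$, then $\dist(s,\Lambda^c)\leq rn\leq\rho_n$.

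Otherwise $T_j=T_{j-1}\cup\{z\}$ for some site $z$. We call a component of $T_{j-1}$ \emph{free} if it is not adjacent to $\Lambda^c$, and we let $T'$ be the union of the other components. There is at least one free component. By (F4), the restriction of $A_0,\dots,A_{j-1}$ to a free component is an $n$-cluster. Hence each free component has diameter at most $K\lambda^n$ and meets each of $A_0,\dots,A_{j-1}$.

It follows that the restriction of $A_0,\dots,A_{j-1}$ to $T'$ is an $(n-1)$-legal path in $\Lambda$. Its trace $T'$ is attached and $K$-good, so by induction all its sites are within distance $\rho_{n-1}$ of $\Lambda^c$. This settles the case $s\in T'$. Suppose that $s$ is in a free component. Since $T_j$ is attached, this component is adjacent to $z$, and $z$ is adjacent to $T'\cup\Lambda^c$. Therefore $\dist(s,\Lambda^c)\leq K\lambda^n+2r+\rho_{n-1}=\rho_n$.
\end{proof}

\subsection{The lower bound}\label{sec_lower}

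That finite sets can grow indefinitely under a supercritical family is known from \cite{BSU} for $d=2$ and from \cite{BBMSupper} in general. We need the following form of this fact, of which the appendix gives a short direct proof.

\begin{lemma}\label{lem_seed}
Every supercritical update family has a seed.
\end{lemma}

Given disjoint finite sets $A$ and $B$, we say that $A$ \emph{builds $B$ at cost $c$} if there is a legal path in $\Z^d$ from $A$ to $A\cup B$ whose steps all contain $A$ and at most $c$ other sites. In that case
\begin{equation}\label{eq_build}
R(c)\geq\dist_\infty(s,A)\qquad\text{for all }s\in B .
\end{equation}
To see this, translate $s$ to the origin and use (F2) to restrict the path to a box $\Lambda_N$ that avoids $A$. The next lemma is the classical halving strategy of \cite{Bennett,CDG}.

\begin{lemma}\label{lem_east}
Let $C_0,\dots,C_\ell$ be disjoint sets of at most $q$ sites each, with $\ell\geq1$. If $C_{i-1}$ builds $C_i$ at cost $c$ for every $i$, then $C_0$ builds $C_\ell$ at cost $c+q\lceil\log_2\ell\rceil$.
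\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being the hypothesis. Let $i=\lceil\ell/2\rceil$. We build $C_i$ from $C_0$, then $C_\ell$ from $C_i$, and then remove $C_i$ by reversing the first path. By (F2), the sets left in place do not affect legality, and they add at most $q$ to the cost.
\end{proof}

\begin{proof}[Proof of the lower bound in theorem \ref{thm_general}]
By lemma \ref{lem_seed}, $\alpha$ is finite. Let $A$ be a seed of size $\alpha$ with $A+v\subset[A]$. Replacing $v$ by a multiple, we may assume that the sets $A+iv$ are disjoint. Starting from $A$, we legally add finitely many sites until $A+v$ is covered. We then remove, in the reverse order, the added sites that are not in $A+v$. Thus $A$ builds $A+v$ at some finite cost $c$. By lemma \ref{lem_east} and \eqref{eq_build}, $R(c+\alpha m)\geq2^m-\diam_\infty A$ for all $m$, which gives the result.
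\end{proof}

\section{Sets with finite closure}\label{sec_finite}

We prove theorems \ref{thm_sharp}(ii) and \ref{thm_linear}, using the supremum norm. Both proofs rely on the spanning algorithm of bootstrap percolation \cite{AL,BDMS}. Given a finite set $A$, we start from its partition into singletons. As long as two parts have adjacent closures, we merge them. When the algorithm stops, $[A]$ is the union of the closures of the final parts. Indeed, a set $s+X$ contained in this union has diameter at most $r$, so it lies in one of these closures, and then so does $s$.

\begin{proof}[Proof of theorem \ref{thm_sharp}(ii)]
We assume $\gamma\leq\beta$ and show $\alpha\leq\gamma$. Up to translation, only finitely many sets of at most $\beta$ sites can occur as a part in the spanning algorithm. This follows by induction on the size: such a part is a singleton, or the union of two parts of fewer than $\beta$ sites, whose closures are finite and adjacent.

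A part with infinite closure has at least $\beta$ sites. Hence there is an integer $C$ such that any set of at most $\beta$ sites either has a closure of size at most $C$, or is a translate of one of finitely many sets. The sets of a $\gamma$-relay $B_1,\dots,B_h$ are disjoint, so $|[B_i]|>C$ for $i\leq h-C$. If $h$ is large, there are therefore $i<j$ and $v\neq0$ with $B_j=B_i+v$. Then $B_i$ is a seed.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_linear}]
Let $\U$ be an update family that is not supercritical.

\emph{The linear upper bound.} For each $v\neq0$ there is a stable direction $u$ with $\langle u,v\rangle>0$. By compactness, $u$ can be taken in a finite set $\{u_1,\dots,u_p\}$ of stable directions. The convex cone generated by these directions is then $\R^d$. It contains $-\sum_iu_i$, so there are $c_i>0$ with $\sum_ic_iu_i=0$. For $A$ finite and $a\in A$, we set
\[
w(A)=\sum_ic_i\max_{s\in A}\langle s,u_i\rangle=\sum_ic_i\max_{s\in A}\langle s-a,u_i\rangle .
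\]
All the terms of the last sum are nonnegative. It follows that $\diam A=O(w(A))$, and that $w(A\cup A')\leq w(A)+w(A')$ when $A$ and $A'$ intersect. By \eqref{eq_stable}, $[A]$ is finite and $w([A])=w(A)$.

Let $C$ be the largest value of $w$ on a pair of adjacent sites. If $[A]$ and $[A']$ are adjacent, we get $w(A\cup A')\leq w(A)+w(A')+C$. Hence every part $P$ in the spanning algorithm satisfies $w(P)\leq C(|P|-1)$, and so $\diam[P]\leq C'|P|$ for a constant $C'$.

Let $N\geq C'n+r$, and let $(A_j)$ be an $n$-legal path in $\Lambda_N$ starting from $\emptyset$. Suppose that $0\in[A_j]$ for some $j$, and take $j$ minimal. Then $A_j=A_{j-1}\cup\{z\}$ with $z\notin[A_{j-1}]$. The rule used to flip $z$ must therefore involve a site outside $\Lambda_N$, so $\|z\|_\infty>N-r\geq C'n$. Let $P$ be the final part of $A_j$ such that $0\in[P]$. It contains $z$, because $0\notin[A_{j-1}]$. This gives $\|z\|_\infty\leq\diam[P]\leq C'n$, a contradiction. Hence $R(n)=O(n)$.

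\emph{The linear lower bound.} Suppose that $u$ is not stable, and let $X$ be a rule with $\langle x,u\rangle<0$ for all $x\in X$. For $s\in\Lambda_N$, let $h(s)$ be the largest number of sites of a walk in $\Lambda_N$ that starts at $s$ and has increments in $X$. Then $h(s)=O(N+1)$.

We use the usual recursive pebbling strategy. We claim that from any $A\subset\Lambda_N$ one can reach $A\triangle\{s\}$ by a legal path in $\Lambda_N$ whose steps differ from $A$ in at most $(|X|+1)h(s)$ sites. The sites of $((s+X)\cap\Lambda_N)\setminus A$ have smaller values of $h$. By induction we can add them one after the other, flip $s$, and remove them one after the other. This proves the claim. Taking $A=\emptyset$ and $s=0$ gives $R(n)=\Omega(n)$.

\emph{The bounded case.} Suppose that all directions are stable. Some finite set is then protected from its complement (see also \cite{BBMSsub}). Indeed, each rule $X$ has $0$ in its convex hull, with rational coefficients, so there is a closed walk of positive length from $0$ with increments in $X$. Let $E_X$ be its set of sites, and let $E=\sum_{X\in\U}E_X$ be the Minkowski sum. Then $0\in E$, and $s+X$ meets $E$ for all $s\in E$ and $X\in\U$. If $E\subset\Lambda_N$, no site of $E$ can be the first one in $E$ to be flipped. Hence $R(n)\leq N$ for all $n$.
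\end{proof}

\section{Proof of theorem \ref{thm_example}}\label{sec_example}

We construct a family in which three groups of 7 zeroes exchange signals and thereby reproduce further up. At each round the middle group moves one column towards the left one, so the triple never produces a translate of itself. It can nevertheless be used as a cheap checkpoint for many rounds. The signal between the left and middle groups is made very expensive, which limits the number of rounds and gives the upper bound. Signals are a standard tool for cellular automata; for another encoding of a computation in an update family, see \cite{HMez}.

\subsection{The update family}

We work in $\Z^2$ and fix an integer $M>\max(22,1/\varepsilon)$. There are nine \emph{colors} $P_i,W_i,S_i$, with $i\in\Z/3\Z$. The colors $P_i$ have weight 7, the color $S_0$ has weight $M$, and the five others have weight 22. Let $p$ be the total weight and $Q=2^{p+2}$. We partition $\{1,\dots,p\}$ into sets $I_c$ indexed by the colors, the size of $I_c$ being the weight of $c$.

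For $f\in\{0,\dots,Q-1\}$ and $x,y\in\Z$, the \emph{token} of color $c$, \emph{frame} $f$, \emph{column} $x$ and \emph{height} $y$ is the set
\[
c(x,y)=\{(Qx+f+2^a,\,y):a\in I_c\}.
\]
We omit the frame from the notation. Tokens of color $P_i$ are called \emph{nodes}. The differences $2^a-2^{a'}$, for $a\neq a'$ in $\{1,\dots,p\}$, are nonzero and pairwise distinct modulo $Q$. This implies the following property.
\begin{itemize}
\item[($*$)] Distinct tokens of the same frame are disjoint. A token has at most one site in the union of all the tokens of any given other frame.
\end{itemize}

Let $(\sigma_0,\sigma_1,\sigma_2)=(1,1,-1)$ and $(\epsilon_0,\epsilon_1,\epsilon_2)=(0,1,0)$. In each frame, for all $i$, $x$ and $y$, we introduce the \emph{productions}
\begin{align*}
P_i(x,y)&\to W_i(x,y+1), & P_i(x,y)&\to S_i(x+\sigma_i,y+1),\\
W_i(x,y)&\to W_i(x,y+1), & S_i(x,y)&\to S_i(x+\sigma_i,y+1),
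\end{align*}
\[
W_i(x,y),\ S_{i-1}(x,y)\to P_i(x-\epsilon_i,y+1).
\]
Thus the node $P_i(x,y)$ emits two \emph{beams}: a \emph{wall}, whose $\ell$-th token is $W_i(x,y+\ell)$, and a \emph{signal}, whose $\ell$-th token is $S_i(x+\ell\sigma_i,y+\ell)$.

The rules of $\U$ are the sets $\Pi-s$, where $\Pi$ is the union of the premises of a production and $s$ is a site of its conclusion. The collection of all productions is invariant under the translations of $\Z^2$ and has finitely many orbits. Hence $\U$ is finite, and a site can be flipped exactly when it belongs to the conclusion of a production whose premises carry only zeroes.

Every site of every rule has second coordinate $-1$, so all directions close to $-e_2$ are stable. A wall token $A$ satisfies $A+e_2\subset[A]$, so \eqref{eq_stable} gives $\langle u,e_2\rangle\leq0$ for all stable $u$. Thus $\U$ is supercritical rooted. The same argument applies if we view the rules as subsets of $\Z^2\times\{0\}\subset\Z^d$. This does not change $R(n)$, because parallel planes evolve independently. It therefore suffices to treat $d=2$.

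\subsection{The lower bound}

We use a single frame. For an integer $t\geq1$, we set $\delta=2^{22t}$, $L=2^{Mt}$ and $y_j=j(2L+4)$. We define $C_0=P_0(0,0)\cup P_1(\delta,0)\cup P_2(L,0)$ and, for $0\leq j<\delta$,
\[
C_{j+1}=P_0(0,\,y_j+L+1)\ \cup\ P_1(\delta-j-1,\,y_j+L+\delta-j+2)\ \cup\ P_2(L,\,y_{j+1}).
\]
The three nodes of $C_{j+1}$ can be produced in this order. Each uses a wall token of rank at most $2L+3$ emitted by the node of the same color in $C_j$. They use, respectively, the $L$-th signal token of the node $P_2$ of $C_j$, the $(\delta-j)$-th signal token of the new node $P_0$, and the $(L-\delta+j+1)$-th signal token of the new node $P_1$.

By lemma \ref{lem_east}, a node builds the $\ell$-th token of a beam of weight $q$ at cost $q+q\lceil\log_2\ell\rceil$. To create a node, we build its two premises one after the other, flip its seven sites, and remove the premises by reversing their construction. Hence $C_j$ builds $C_{j+1}$ at cost
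\[
\max(22\log_2L,\ M\log_2\delta)+O(1)=22Mt+O(1).
\]
Since $|C_j|=21$, lemma \ref{lem_east} shows that $C_0$ builds $C_\delta$ at cost $22(M+21)t+O(1)$. The set $C_\delta$ has a site at height $y_\delta\geq2^{(M+22)t}$, so \eqref{eq_build} yields
\[
\liminf_{n\to\infty}\frac{\log_2R(n)}n\geq\frac{M+22}{22(M+21)}>\frac1{22}.
\]

\subsection{The upper bound}

A token is \emph{derived} from a collection of tokens if it belongs to this collection or can be obtained from it by successive productions. A site belongs to tokens of several frames, so frames can interact. The next lemma limits this interaction for small sets.

\begin{lemma}\label{lem_frames}
Let $|A|\leq21$. Then either all the tokens contained in $[A]$ have the same frame, or $[A]$ contains at most four nodes, one of which is contained in $A$.
\end{lemma}

\begin{proof}
We choose tokens $\tau_1,\tau_2,\dots$ as follows. Let $U_j$ be the union of the tokens derived from $\tau_1,\dots,\tau_j$, with $U_0=\emptyset$. If some token contained in $A\cup U_j$ is not derived from $\tau_1,\dots,\tau_j$, we call it $\tau_{j+1}$. Otherwise we stop.

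The tokens derived from $\tau_1,\dots,\tau_{j-1}$ belong to at most $j-1$ frames, so $|\tau_j\cap U_{j-1}|\leq j-1$ by ($*$). The sets $\tau_j\setminus U_{j-1}$ are disjoint subsets of $A$. Hence, whenever $\tau_j$ is defined,
\[
\sum_{i=1}^j(|\tau_i|-i+1)\leq21 .
\]
Since $7+6+5+4=22$, at most three tokens are chosen. The same inequality shows that they are all nodes, as the other tokens have at least 22 sites. When we stop, no site can be added to $A\cup U_j$ by a rule. Therefore every token contained in $[A]$ is derived from the chosen nodes. If these all have the same frame, or if there are none, we are done.

Otherwise each frame has at most two chosen nodes, and at most one frame has two. No new node is derived from one node, or from two nodes of the same color. Consider two nodes of colors $P_{i-1}$ and $P_i$. Any new node derived from them has color $P_i$ and is produced where the signal of the first node meets a wall of color $W_i$. This signal meets the column of the second node at most once. If $i\neq1$, the resulting node stays in that column. If $i=1$, it lies strictly above the line of the signal, so its wall does not meet the signal. In both cases there is at most one new node. Thus $[A]$ contains at most four nodes, and $\tau_1\subset A$.
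\end{proof}

We use the notations of section \ref{sec_upper}, with $k=21$ and $\lambda=2^{1/22+1/M}$. By lemma \ref{lem_light} and (B1), the bound $R(n)=O(\lambda^n)$, and with it the theorem, will follow if light $n$-clusters have diameter $O(\lambda^n)$.

Consider such a cluster, with trace $T$. By (F1) we may assume that it starts at a set $A$ with $|A|\leq21$, and $T\subset[A]$ by (F3). A connected set covered by $q$ balls of radius $\rho$ has diameter at most $q(2\rho+r)$. It is therefore enough to show that $T$ lies within distance $O(\lambda^n)$ of a set of bounded size. We follow the two cases of lemma \ref{lem_frames}.

\emph{Case of at most four nodes.} Let $F$ be the union of the nodes contained in $[A]$. It meets $T$ and has at most 28 sites. A light cluster in $T\setminus F$ has a step that contains no token. No flip is possible from this step, so the cluster is constant and has diameter at most $21r$. By lemma \ref{lem_light}, $T\setminus F$ is $K$-good for a constant $K$, and we conclude with (B2).

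\emph{Case of a single frame.} We call a token \emph{full} at a step if it is contained in that step, \emph{visited} if it is full at some step, and \emph{initial} if it is contained in $A$. All visited tokens have the same frame, so every flip uses a production of this frame. By ($*$), a token can then become full, or cease to be full, only when the premises of a production leading to it are full. Also, there are at most three initial tokens, and they are nodes.

We claim that a visited token $\tau$ of color $W_i$ or $S_i$, of weight $q$, is the $\ell$-th token of a beam of a visited node for some $\ell\leq2^{n/q}$. Let $m=\lfloor n/q\rfloor$, and let $\tau_1\to\dots\to\tau_{2^m}=\tau$ be the consecutive tokens of this color leading to $\tau$. If the claim fails, none of them is the first token of a beam of a visited node. The set of indices $j$ such that $\tau_j$ is full then starts empty and never has more than $m$ elements. An index $j\geq2$ can enter or leave it only while $j-1$ belongs to it. We thus obtain an $m$-legal path of the East model in $\{1,2,\dots\}$, starting from $\emptyset$ and visiting $2^m$. By \cite{CDG}, such a path visits no site larger than $2^m-1$. This contradiction proves the claim.

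Set $a=2^{n/22}$ and $b=2^{n/M}\leq a$. By the claim, a visited node $P_i(x,y)$ that is not initial has two \emph{parents}, which are visited nodes of smaller height at distance $O(a)$ from it. Its wall parent has color $P_i$ and column $x+\epsilon_i$. Its signal parent has color $P_{i-1}$, and if $i=1$ it has column $x+1-\ell$ with $1\leq\ell\leq b$.

Following wall parents, we see that every visited node of color $P_0$ is in the column of an initial node. Hence the visited nodes of color $P_1$ that are not initial occupy at most $3b$ columns. Passing from a node of color $P_1$ to its wall parent increases the column by one, so we reach an initial node after at most $3b$ such passages. Finally, from any visited node, at most two passages to a signal parent lead to an initial node or to a node of color $P_1$.

All visited nodes, and by the claim all visited tokens, are therefore within distance $O(ab)=O(\lambda^n)$ of $A$. Every site of $T\setminus A$ is adjacent to a visited token, so the same holds for $T$. This ends the proof of theorem \ref{thm_example}. \qed

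\section*{Appendix: proof of lemma \ref{lem_seed}}

Let $\U$ be supercritical. The stable directions are the unit vectors of
\[
\bigcap_{X\in\U}\ \bigcup_{x\in X}\{u\in\R^d:\langle x,u\rangle\geq0\},
\]
which is a finite union of rational polyhedral cones. The vectors $v$ such that $\langle u,v\rangle\leq0$ for all stable $u$ therefore form a rational polyhedral cone. This cone is not reduced to $0$, so we can choose such a $v$ in $\Z^d\setminus\{0\}$.

Let $Y$ be the union of the rules, and consider the polytope
\[
Z=\Big\{\sum_{x\in Y}c_xx:\ c_x\in[-1,1]\text{ for all }x\in Y\Big\}.
\]
Its outer normals play the role of the quasi-stable directions of \cite{BSU}. The set $A=Z\cap\Z^d$ is finite and contains $0$. We show that every site $z$ of $Z+[0,1]v$ belongs to $[A]$, which implies $A+v\subset[A]$.

Let $t(z)$ be the smallest $t\in[0,1]$ with $z-tv\in Z$. Let $e(z)$ be the smallest number of coefficients equal to $-1$ in a representation of $z-t(z)v$ as in the definition of $Z$. There are finitely many sites to consider, and we argue by induction on $(t(z),e(z))$ in lexicographic order. If $t(z)=0$, then $z\in A$.

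Otherwise, the point $y=z-t(z)v$ is in $Z$, while $y+\eta v\notin Z$ for all small $\eta>0$. Since $Z$ is a finite intersection of closed half-spaces, there is a unit vector $u$ such that $y$ maximizes $\langle\cdot,u\rangle$ on $Z$ and $\langle v,u\rangle>0$. This direction is not stable, so some rule $X$ satisfies $\langle x,u\rangle<0$ for all $x\in X$.

Take a representation of $y$ with $e(z)$ coefficients equal to $-1$, and let $x\in X$. The maximality of $\langle y,u\rangle$ forces $c_x=-1$. Changing $c_x$ to $0$ gives a representation of $y+x$ with fewer coefficients equal to $-1$. Hence $z+x\in Z+t(z)v$, and $z+x$ comes before $z$ in the lexicographic order. By induction $z+X\subset[A]$, and so $z\in[A]$. \qed

\end{document}
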